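\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\Ex}{\mathbb E}
\newcommand{\tK}{\tilde K}
\newcommand{\finish}{\textsc{Finish}}
\newcommand{\alg}{\textsc{Table+Finish}}

\title{\textsc{Table+Finish}: $(1-1/e-\eps)$-Approximations for Submodular Knapsack with $n\cdot\mathrm{poly}(1/\eps)$ Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic $(1-1/e-\eps)$-approximation for maximizing a monotone submodular function under a knapsack constraint that makes $n\cdot\mathrm{poly}(1/\eps)$ value queries. Earlier algorithms with this ratio needed either quadratically many queries or a number exponential in $1/\eps$. The same algorithm attains exactly $1-1/e$ with $n\cdot\mathrm{poly}(\tK)$ queries, where $\tK$ bounds the size of feasible sets. It also runs in the streaming model with $\mathrm{poly}(1/\eps)$ passes and space nearly linear in $\tK$. The analysis sets the second-order gain of discrete greedy steps against the capacity left unused, and shows that the unused capacity can be steered to be the smaller of the two. The degree of the polynomials is an absolute constant, which we do not compute.
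\end{abstract}

\section{Introduction}
Choosing a valuable subset of a large dataset within a budget is commonly modeled as monotone submodular maximization under a knapsack constraint. When all costs are equal, the optimal ratio $1-1/e$ can be approached with $O(n/\eps)$ queries \cite{LFKK22}. For general costs, Avdiukhin, Yaroslavtsev and Zhou \cite{AYZ19} showed that the ratio $1/2$ costs no more than one run of the greedy algorithm, both offline and in a stream. All known ways of reaching the optimal ratio enumerate either elements of the optimum, which costs another factor of $n$, or their marginal values, which costs a factor exponential in $1/\eps$. We show that neither factor is necessary.

\subsection{Preliminaries and our contributions}
We are given a set $E$ of $n$ elements, a value oracle for a non-negative monotone submodular function $f$ on $E$, real costs $1\le c(e)\le K$, and the capacity $K$. A set $S$ is \emph{feasible} if $c(S)=\sum_{e\in S}c(e)\le K$, and $\opt$ is a feasible set of maximum value. Feasible sets have at most $\tK=\min(n,K)$ elements. Below, $C$ is an absolute constant and $0<\eps\le1/2$.

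\begin{theorem}[Offline \alg]\label{thm:main}
There is a deterministic $(1-1/e-\eps)$-approximation for monotone submodular maximization under a knapsack constraint that makes $O(n/\eps^{C})$ queries.
\end{theorem}

The ratio is optimal \cite{NW78}, and so is the dependence on $n$ \cite{LFKK22}. The next result replaces the ratio $1/2$ in the offline theorem of \cite{AYZ19} by $1-1/e$, with no error term.

\begin{theorem}[Exact ratio]\label{thm:exact}
There is a deterministic $(1-1/e)$-approximation that makes $O(n\tK^{C})$ queries.
\end{theorem}

Some power of $\tK$ is needed here: deterministic algorithms require $\Omega(n^{4/3})$ queries when $K=\lfloor n^{2/3}\rfloor$ \cite{JCZYC26}. In the streaming model the elements are read in arbitrary order, and space is the number of stored elements and numbers.

\begin{theorem}[Multi-pass streaming \alg]\label{thm:stream}
There is a deterministic streaming $(1-1/e-\eps)$-approximation with $O(\eps^{-C})$ passes, $O(\eps^{-C}\tK\log 2K)$ space and $O(\eps^{-C}n\log 2K)$ queries.
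\end{theorem}

These results have limits. The constant $C$ comes from a compactness argument and is large, so the algorithm is not practical. Whether $O(n/\eps)$ queries suffice, as they do for equal costs, remains open. The algorithm may query infeasible sets, and we do not treat the distributed model.

\subsection{Relationship to previous work}
Sviridenko \cite{Svi04} obtained $1-1/e$ by enumerating triples, and pairs suffice \cite{KSS21,FNS20}. Very recently Jiang et al.\ \cite{JCZYC26} reduced the number of queries to $O(n^2)$. The closest earlier result is that of Ene and Nguyen \cite{EN19}, who built on \cite{BV14} to get a nearly linear bound with exponential dependence on $1/\eps$. With a linear number of queries the best ratio was $1/2-\eps$ \cite{LFKK22}. Figure~\ref{fig} summarizes these results.

\begin{figure}[ht]\centering
\begin{tabular}{|c|c|c|}\hline
Reference & Approx. & Queries\\\hline\hline
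\cite{AYZ19} & $1/2$ & $O(n\tK)$\\
\cite{LFKK22} & $1/2-\eps$ & $O_\eps(n)$\\
\cite{EN19} & $1-1/e-\eps$ & $(1/\eps)^{O(1/\eps^4)}\,n\log n$\\
\cite{JCZYC26} & $1-1/e$ & $O(n^2)$\\
Theorem~\ref{thm:main} & $1-1/e-\eps$ & $n\cdot\mathrm{poly}(1/\eps)$\\
Theorem~\ref{thm:exact} & $1-1/e$ & $n\cdot\mathrm{poly}(\tK)$\\\hline
\end{tabular}
\caption{Offline monotone submodular maximization under a knapsack constraint.}\label{fig}
\end{figure}

In streams, the best ratio we know of for a knapsack constraint is $1/2-\eps$. It was obtained with $O(1/\eps)$ passes in \cite{HK18,AYZ19}, and recently with one pass \cite{HMM26}.

Several of our tools are borrowed. Taking the cheapest element with a prescribed gain comes from \cite{BV14,EN19}, and keeping few fractional coordinates so that expectations can be evaluated exactly comes from \cite{EN19}. Keeping the cheapest set for each value is the classical knapsack dynamic program, related to the Pareto optimization of \cite{QSYT17}. Our rule for replacing a fractional element is a discrete form of the Poisson swap process of \cite{GKSS26}, which in turn rounds continuous greedy \cite{CCPV11} as it runs. We track greedy by a differential inequality, as in \cite{AYZ19}. The second-order gain of discrete steps is also exploited in \cite{JCZYC26}.

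\subsection{Our techniques}
Suppose that $\opt$ has $k$ elements, each costing about $1/k$ of the capacity. After $k$ greedy steps the missing fraction of the optimum is at most $(1-1/k)^k\approx e^{-1}(1-\frac1{2k})$, so discreteness earns half an element. If the chosen elements exceed the capacity even slightly, a whole element is lost. It therefore suffices to fit with probability greater than $1/2$.

A dynamic program can imitate a process that repeatedly draws a random element of $\opt$ and buys something at least as good and no more expensive. The total cost of this process has the right mean. If it is nearly Gaussian, we fit with probability about $1/2$, which is exactly the break-even point. To do better, we look at the cost shortly before the end. If it is barely on the good side, we \emph{freeze} the fluctuations by switching to small fractional purchases. Freezing for a $\theta$ fraction of the time forfeits $O(\theta)$ of the gain and raises the probability of fitting by $\Omega(\sqrt\theta)$.

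If a few elements dominate the fluctuations, we instead \emph{hold} them fractionally throughout. At the end we may round each to one copy, or gamble on zero, one or two copies, and we gamble until the cost is on the good side.

For general costs, either the end of the knapsack can be filled almost exactly, or most costs lie near a lattice. In the second case the same argument applies to the cost modulo the lattice.

\section{Algorithms and analysis}
\subsection{Shares and offers}
Divide all costs by $K$, so that the capacity is $1$. The algorithm has an integer parameter $P\ge100$, which will be an absolute constant. We may assume $\eps\le1/P$. Put
\[Q=\lceil\eps^{-4}\rceil,\qquad M=2Q^2,\qquad N=M^P,\qquad \zeta=5/Q.\]
A constant-factor approximation can be found deterministically with $O(n)$ queries \cite{LFKK22}. By trying $O(\eps^{-2})$ values, we may thus assume that we know $V>0$ with $(1-\eps^2)f(\opt)\le V\le f(\opt)$. The \emph{deficit} of $S$ is $D(S)=1-\min(f(S),V)/V$. The function $1-D$ is monotone and submodular.

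The following objects are used only in the analysis. Order $\opt$ arbitrarily, and let $\opt_{<o}$ be the set of elements before $o$. Define the \emph{share} and the rescaled cost of $o$ by
\[p_o(S)=D(S\cup\opt_{<o})-D(S\cup\opt_{<o}\cup\{o\}),\qquad c_o=c(o)/c(\opt)\ge c(o).\]
If $|\opt|\le Q^2$, let $B=\opt$. Otherwise let $T=\{o:p_o(\emptyset)\le Q^{-2}\}$, and obtain $B$ from $\opt$ by replacing $T$ with $Q$ virtual members. Each of these has cost $c_T/Q$ and share $p_T/Q$, where $c_T$ and $p_T$ are the sums over $T$.

We call the members of $B$ \emph{items}. For $Z\subseteq B$ write $p_Z=\sum_{o\in Z}p_o$, and call $c_Z=\sum_{o\in Z}c_o$ the \emph{mass} of $Z$. Shares are non-negative and non-increasing in $S$, and
\[p_B(S)=D(S),\qquad c_B=1,\qquad |B|\le M.\]
The main parameter of the analysis is $\kappa=\sum_{o\in B}c_o^2$. The largest item cost $c_{\max}$ lies in $[\kappa,\sqrt\kappa]$.

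A \emph{state} $x$ consists of a set $S_x$ and some \emph{slots}, each with a content (a subset of $E$) and a weight in $[0,1]$. A \emph{realization} of $x$ is the union of $S_x$ with the contents of some of the slots. Let $R$ be the realization that includes each slot independently with probability equal to its weight. Put $D(x)=\Ex D(R)$ and $p_o(x)=\Ex p_o(R)$. The \emph{gain} of a set $A$ at $x$ is $h_x(A)=\Ex[D(R)-D(R\cup A)]$. A set is a state without slots.

\begin{lemma}[Offers]\label{lem:offers}
There are numbers $z_o\ge0$ with $\sum_{o\in B}z_o\le\zeta$ such that the following holds. For any state $x$, using $nM^{O(1)}$ evaluations of $h_x$, one can compute a list of $M^{O(1)}$ sets, called \emph{offers}. The empty set is an offer, and all other offers have gain at least $Q^{-3}$. For each $o\in B$ the list contains an \emph{offer for $o$}, of cost at most $c_o$ and gain at least $p_o(x)-z_o$.
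\end{lemma}
The proof is in Appendix~\ref{app}. The algorithm does not know which offer belongs to which item.

\subsection{Offline algorithm \alg}
\paragraph{Completion.} For a feasible set $S$, the routine $\finish(S)$ runs two procedures.

The first is greedy. It starts with budget $b=1-c(S)$. It repeatedly takes a non-empty offer at the current set that has the largest ratio of gain to cost among those that fit, and subtracts its cost from the budget.

The second builds $N$ layers, starting from the layer $\{S\}$. The next layer is formed by adding to each set each of its offers, discarding infeasible sets, and keeping one cheapest set for each value of $\lfloor N^2D\rfloor$.

For $s\in[0,b]$, let $d(s)$ be the deficit of the greedy set when its remaining budget is $s$. We interpolate linearly within an offer, and $d$ is constant after greedy stops. Thus $d(b)=D(S)$, and $d(0)$ is the final deficit. Let $S(s)$ be the set just before the offer that covers position $s$, or the final set if there is no such offer. Put
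\[q_o=\max(p_o-z_o,0),\qquad \varrho(s)=\max\{q_o(S(s))/c_o:\ c_o\le s\},\]
with $\max\emptyset=0$.

\begin{lemma}[Greedy inequality]\label{lem:greedy}
We have $d(s)\le D(S(s))$ and $d'(s)\ge\varrho(s)$ almost everywhere. For every $b'\in[2c_{\max},b]$,
\[d(0)\le e^{-b'}d(b')+\zeta+2\kappa.\]
\end{lemma}
This is also proved in Appendix~\ref{app}.

\paragraph{Steps.} Fix integers $0\le\ell\le P$ and $1\le r\le P$. A state at \emph{time} $i/N$ has $\ell$ \emph{ramp slots} of weight $i/(rN)$, and possibly other slots. A \emph{step} computes the offers at the state and advances time by $1/N$, raising the ramp weights. It may also replace the contents of any ramp slots by offers, which we call a \emph{swap}, and it may make one purchase. Purchases are of two kinds.

A \emph{free} purchase adds an offer to $S_x$.

A \emph{frozen} purchase depends on parameters $\hat\pi,\varsigma,\hat k,\bar m,\bar\jmath,\eta$. A \emph{type} is an integer pair $(m,j)$ with $0\le m\le\bar m$ and $|j|\le\bar\jmath$. Its \emph{price} is $m\hat\pi+j\varsigma$. Types are sorted into \emph{bins}. For this purpose only, $j$ is regarded as $0$ if $m\ge1$ and $|j|\le\bar\jmath/\hat k$. Two types share a bin if they agree in
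\[\operatorname{sign}j,\qquad\lfloor\log_{1+\eta}|j|\rfloor,\qquad\lfloor100\log_{\hat k}m\rfloor,\]
where $\log0=-\infty$. Each bin has a slot, initially of weight $0$.

A frozen purchase picks a type and an offer costing at most its price, and raises the weight of the slot of that bin by $\nu=M/N$. The slot either keeps its old content and type, or takes the new ones; an empty slot takes the new ones. A slot that reaches weight $1$ is emptied into $S_x$. The \emph{signature} of a state is the sum of the types emptied so far, plus the weighted sum of the types now in the bins.

\paragraph{Algorithm 1 (\alg).} A \emph{table} is a sequence of layers, one for each time. It is grown from a root by taking all permitted steps and pruning each new layer.
\begin{enumerate}
\item Try all $\ell,r$, and all \emph{caps} in $\{1/Q,2/Q,\dots,1\}$ for the ramp slots. Start from $S_x=\emptyset$ with empty ramp slots. Optionally add one \emph{static} slot that holds an offer at $\emptyset$ and has weight in $\{1,1/2,\dots,1/P\}$. Grow an \emph{early table} up to time $\lfloor N/P\rfloor/N$, using free purchases and swaps to offers whose costs respect the caps. Prune by keeping, for each value of $\lfloor N^2D(x)\rfloor$, one state with the least $c(S_x)$.
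\item Each state in the last layer is the root of a \emph{free table} of depth $0$. A free table of depth less than $P$ is grown up to time $1$ by steps with free purchases and no swap, and is pruned in the same way. The result of each step with a swap, now unrestricted by caps, is the root of a new free table whose depth is larger by one.
\item Let $\mathcal L$ be the set of costs of all offers computed so far. Try $(\pi_0,\gamma)=(0,1)$, and also all
\[\pi_0=a/m,\qquad\gamma=|a'-m'\pi_0|>0\qquad(a,a'\in\mathcal L,\ m\in\{1,2\},\ 0\le m'\le M).\]
Put $\varsigma=\gamma/M^4$. Try all $\hat\pi\in\pi_0+\varsigma\{-M^6,\dots,M^6\}$ and all integers $2\le\hat k\le M$, $\bar m\le\hat k$, $\bar\jmath\le M^6$ and $1/\eta\le P$. For each choice, every state of a free table is the root of a \emph{frozen table} of the same depth. Frozen tables grow and branch as in item 2, but use frozen purchases. They are pruned by keeping one state of least deficit for each signature.
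\item Run \finish{} on every feasible realization of every state. Return the best feasible set found.
\end{enumerate}

Every layer has $M^{O(P)}$ states, every state has $M^{O(P)}$ steps, and the depth is at most $P$. So there are $M^{O(P^2)}$ states in total. Each has $O(P\log M)$ slots, hence $M^{O(P)}$ realizations, and one evaluation of $h_x$ takes $M^{O(P)}$ queries. By Lemma~\ref{lem:offers}, the algorithm makes $nM^{O(P^2)}$ queries.

\begin{proposition}\label{prop}
There is a constant $P$ such that, whenever $\eps\le1/P$ and $\kappa\ge\eps/5$, \alg{} finds a feasible set of deficit at most $1/e-\eps^2$.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:exact}]
If $\kappa<\eps/5$, then Lemma~\ref{lem:greedy} with $S=\emptyset$ gives deficit at most $1/e+\eps/2$. Otherwise Proposition~\ref{prop} applies. In both cases the value is at least $(1-1/e-\eps/2)(1-\eps^2)f(\opt)\ge(1-1/e-\eps)f(\opt)$.

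For Theorem~\ref{thm:exact} take $\eps=1/\max(P,\tK)$. Then $B=\opt$ and $\kappa\ge1/|\opt|\ge\eps$. The ratio is at least $(1-1/e+\eps^2)(1-\eps^2)\ge1-1/e$.
\end{proof}

Sections~\ref{sec:exp}--\ref{sec:steer} prove Proposition~\ref{prop} by contradiction. Suppose that for every $P$ there are $\eps\le1/P$ and an instance with $\kappa\ge\eps/5$ on which
\begin{equation}\label{fail}
\text{every feasible set found has deficit greater than }1/e-\eps^2.
\end{equation}
\emph{In those sections, all asymptotic notation refers to this sequence of instances as $P\to\infty$, and we pass to subsequences freely.} Note that $\eps^2$, $P\zeta$ and $M^2/N$ are $o(\kappa)$. A parameter tends to infinity \emph{slowly} if it grows slowly enough to meet the finitely many upper bounds imposed on it. Times are rounded to multiples of $1/N$.

\subsection{Random paths through the tables}\label{sec:exp}
An \emph{experiment} divides $B$ into \emph{held}, \emph{free} and \emph{dropped} items. It gives each held item $o$ its own $r$ ramp slots, with cap $c_o$ rounded up to a multiple of $1/Q$, using at most $\sqrt P$ slots in all. It also fixes a starting state $x_0$ and an end time $t\in[1/2,1]$. Its $i$-th step consists of the following independent choices.
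\begin{itemize}
\item Each ramp slot is swapped with probability $1/i$ to the offer for its owner.
\item At most one free item \emph{arrives}. In free mode each arrives with probability $1/N$, and its offer is added to $S_x$. In frozen mode each free item $o$ has a fixed type of price at least $c_o$, and arrives with probability $1/M$. Its offer is purchased with this type, and replaces the content of the bin with probability $\nu/\omega$, where $\omega$ is the new weight.
\end{itemize}
The experiment then moves to the state that pruning kept in place of the result. It may switch once from free to frozen mode, depending on its past. It stops at time $t^*$, which is $t$, or earlier if depth $P$ is reached. Let $\mathcal G$ be the event that $t^*=t$ and that every ramp slot was swapped after the early table. This event is independent of the arrivals.

\begin{lemma}\label{lem:exp}
We have $\Pr[\mathcal G]=1-o(1)$ and
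$\Ex[e^{t^*}D(x_{t^*})]\le D(x_0)+O(\zeta+p_{\mathrm{dropped}}(\emptyset))$.
\end{lemma}
\begin{proof}
A slot is never swapped after the early table with probability at most $2/P$. The expected number of such swaps is $O(\sqrt P\log P)=o(P)$. This gives the first claim.

Suppose that a slot holding $A$ has its weight raised from $(i-1)\alpha$ to $i\alpha$, and that its content is replaced by $A'$ with probability $1/i$. Let $g$ denote gain at the state without this slot. The expected decrease of the deficit is
\[i\alpha\Big(\tfrac1i g(A')+\big(1-\tfrac1i\big)g(A)\Big)-(i-1)\alpha g(A)=\alpha g(A')\ge\alpha h_x(A').\]
This covers both ramp slots and bins. So if the operations of a step were performed separately, each held or free item would contribute at least $(p_o(x)-z_o)/N$.

Couple the realizations before and after the step by one uniform variable per slot. The operations then change the realization independently, with probabilities summing to $O(M/N)$. Since $0\le D\le1$, performing them together alters the expected total by $O(M^2/N^2)$. Pruning adds at most $N^{-2}$. Hence the next state $x'$ satisfies
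\[\Ex D(x')\le(1-1/N)D(x)+(\zeta+p_{\mathrm{dropped}}(\emptyset))/N+O(M^2/N^2).\]
Multiply by $e^{i/N}$ and sum up to the stopping time.
\end{proof}

\paragraph{Rounding.} At the end we include the bins independently according to their weights, and then process the held items one at a time. To \emph{gamble} on an item is to include its slots independently. To \emph{fix} it is to include at most one of its slots, each with probability equal to its weight. Marginal gain is subadditive, so fixing gives no larger an expected deficit than gambling. Therefore the resulting realization $R$ satisfies $\Ex[D(R)\mid x_{t^*}]\le D(x_{t^*})$, even if each choice depends on earlier outcomes.

Let $N_o$ be the number of included slots of the held item $o$. The \emph{charge} $X$ is the sum of:
\begin{itemize}
\item $c_o$ for each arrival of $o$ in free mode;
\item the prices of the emptied and included bins of the final state;
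\item $N_oc_o$ for each held item;
\item $P/Q$ if $\mathcal G$ fails.
\end{itemize}
If there is no static slot, then $c(R)\le X$. Indeed, pruning in free mode never raises $c(S_x)$, and all states of a frozen table share the free purchases of its root. Also, all states of a free or frozen table have the same ramp contents.

We record how much noise frozen mode produces. Let $\varphi$ be a linear function of the type. Write $\varphi_o$ for its value on the type of $o$, and $\operatorname{osc}_o\varphi$ for its range over the bin of $o$. An arrival of $o$ changes $\varphi(\text{signature})$ by
\[\nu\varphi_o+(\omega\mathbf 1_{\text{replaced}}-\nu)(\varphi_o-\varphi_{\text{old}}).\]
The second term has mean zero and variance at most $\nu(\operatorname{osc}_o\varphi)^2$. Pruning preserves the signature. So $\varphi(\text{signature})$ has drift $\sum_o\varphi_o$ per unit time, and conditional variance per unit time at most
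\begin{equation}\label{frozen}
\sum_{o\text{ free}}\big(\nu\varphi_o^2+(\operatorname{osc}_o\varphi)^2\big).
\end{equation}

\subsection{Large items}
\begin{lemma}\label{lem:large}
We have $\kappa\to0$.
\end{lemma}
\begin{proof}
Suppose that $\kappa\ge\kappa_0$ for a constant $\kappa_0\in(0,1/2]$, and let $\beta=\max_op_o(\emptyset)$.

First let $\beta\to0$. The items costing more than $\sqrt\beta$ have total share at most $\sqrt\beta$ and mass at least $c_{\max}\ge\kappa_0$. For greedy started at $\emptyset$ and $s\ge\sqrt\beta$, Lemma~\ref{lem:greedy} gives $d(s)\le o(1)+(1-\kappa_0)d'(s)$. Hence $d(0)\le e^{-1/(1-\kappa_0)}+o(1)$, contradicting \eqref{fail}.

Now let $\beta\to\beta_0>0$, with the maximum attained by $o^*$. Let $L\to\infty$ slowly. Sort the items by decreasing cost, pad with dummy items of cost and share zero, and cut the list into blocks of $L$. Among the first $L$ blocks, drop one whose total share at $\emptyset$ is at most $1/L$. Hold $o^*$ and the items of all earlier blocks, with $r=L$. The other items are free. Run in free mode until $t=1-L^{-1/2}$. Start with a static slot that holds the offer for $o^*$ and has a small constant weight $\lambda$. By Lemma~\ref{lem:exp},
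\[\Ex[D(x_{t^*})\mathbf1_{\mathcal G}]\le(1-\lambda\beta_0)/e+o(1).\]

Fix all held items except $o^*$. From the $r+1$ slots of $o^*$, including the static one, take exactly one, with probability proportional to weight. To bound the loss, condition on everything else, and let $\phi(j)$ be the expectation of $1-D$ after $j$ independent draws of this kind. The function $\phi$ is concave and non-decreasing, with values in $[0,1]$. Including the slots independently is within total variation $1/r+\lambda^2$ of making a Poisson number of draws with mean $t+\lambda\le1+\lambda$.

With $\alpha=\phi(2)-\phi(1)$ we have $\phi(j)\le\phi(1)+\min(\alpha(j-1),1)$ for all $j\ge0$. For $J$ Poisson with mean $1+\lambda$, this gives
\[\Ex\phi(J)\le\phi(1)+\alpha\lambda-\Ex\max(\alpha(J-1)-1,0).\]
If $\alpha\ge\beta_0/10$, the last expectation is at least a positive constant depending only on $\beta_0$. So for small $\lambda$ we have $\Ex\phi(J)\le\phi(1)+\lambda\beta_0/10$ in all cases. Thus
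\[\Ex[D(R)\mathbf1_{\mathcal G}]\le(1-\lambda\beta_0)/e+\lambda\beta_0/10+\lambda^2+o(1),\]
which is below $1/e$ by a constant when $\lambda$ is small.

Finally, let $\mu$ be the mass of the free items and $\bar c$ their largest cost. The dropped block has mass at least $L\bar c$. So on $\mathcal G$ the set $R$ is feasible unless the arrivals cost more than $\mu+L\bar c$. Their cost has mean at most $t\mu$ and variance at most $\mu\bar c$. By Chebyshev's inequality this has probability at most $1/(4(1-t)L)+o(1)=o(1)$. This contradicts \eqref{fail}.
\end{proof}

\subsection{Completing a nearly full knapsack}
From now on put
\[k=1/\kappa\to\infty,\qquad\tau=k^{-0.48},\]
so that $c_{\max}\le\sqrt\kappa=o(\tau)$. In this section $S$ is any set on which \finish{} is run, and $c(S)\le1-\rho$. Lemma~\ref{lem:greedy} and \eqref{fail} give
\begin{equation}\label{crude}
D(S)\ge e^{\rho-1}(1-O(\kappa))\qquad\text{if }\rho\ge\tau/2.
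\end{equation}
Call a function $\Lambda$, with $0\le\Lambda=O(\kappa)$, \emph{valid} if
\[D(S)\ge e^{\rho-1}(1-\Lambda(\rho)-o(\kappa))\]
uniformly over all such $S$ and all $\rho\in[\tau/2,2\tau]$. To prove validity we may assume $D(S)\le e^{\rho-1}$. We assume this, and $\rho\in[\tau/2,2\tau]$, for the rest of the section.

\begin{lemma}[Shares are nearly proportional to costs]\label{lem:stable}
For every $Z\subseteq B$, we have $p_Z(S)\le c_ZD(S)+O(\sqrt{c_Z\kappa}+\kappa)$.
\end{lemma}
\begin{proof}
Write $D=D(S)\ge1/3$ and $\mu=c_Z>0$. Suppose that $p_Z(S)\ge\mu D+a$, where $a=C_0(\sqrt{\mu\kappa}+\kappa)=o(\tau)$ and $C_0$ is a large constant. Run greedy from $S$, with budget $b\ge\rho$.

Shares fall in total only as much as the deficit does. So while $d(s)>D-a/4$ and $s\ge c_{\max}$, we have $\sum_{o\in Z}q_o(S(s))\ge\mu D+a/2$, and hence $d'(s)\ge D+a/(2\mu)$. Therefore $d(b')=D-a/4$ at some $b'$ with $b-b'\le(a/4)/(D+a/(2\mu))\le a$. Since $De^{-b}\le1/e$, Lemma~\ref{lem:greedy} gives
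\[d(0)\le\frac1e\exp\Big(b-b'-\frac a{4D}\Big)+O(\kappa)\le\frac1e\exp\Big(-\frac{a^2}{4(2\mu+a)}\Big)+O(\kappa).\]
For large $C_0$ this contradicts \eqref{fail}.
\end{proof}

The second procedure of \finish{} can imitate simple spending plans. A \emph{plan} starts with allowance $\rho$, and pays $c_o$ each time it buys an item $o$. Items may be bought repeatedly, and the allowance must stay non-negative. The plan uses a set $Y\subseteq B$ of mass $1-O(k^{-0.06})$, whose items cost at most $k^{0.06}\kappa$. It also uses a bound $b_0$ with $2k^{0.06}\kappa\le b_0=O(k^{0.35}\kappa)$.

The plan first buys uniformly random items of $Y$ until the allowance falls below $b_0$. After that it repeatedly names a set $A\subseteq Y$ with $c_A\ge b_0k^{0.53}$, and an adversary chooses which item of $A$ is bought. Sets of mass at least $k^{-0.1}$ always qualify. If $b_0=O(k^{0.06}\kappa)$, so do sets of mass at least $k^{-0.4}$.

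\begin{lemma}\label{lem:plan}
Suppose that for each $\rho$ some plan leaves an expected allowance of at most $\Lambda(\rho)+o(\kappa)$ against every adversary. Then $\Lambda$ is valid.
\end{lemma}
\begin{proof}
When $o$ is bought, add the offer for $o$ to the current set $S'$, and move to the set kept in its place in the next layer. Let $\rho'$ be the current allowance. Then $S'\supseteq S$ and $c(S')\le1-\rho'$, so \eqref{fail} gives $D(S)-D(S')=O(\tau)$. By Lemma~\ref{lem:stable} and the monotonicity of shares,
\begin{equation}\label{l1}
\sum_o|p_o(S')-c_oD(S')|=O(\tau),\qquad p_{B\setminus Y}(S')\le c_{B\setminus Y}D(S')+O(k^{-0.53}).
\end{equation}
Buying $o$ raises the potential $\Phi=D(S')e^{-\rho'}$ by at most
\[e^{-\rho'}\big(c_oD(S')-p_o(S')+z_o+c_o^2\big)+3N^{-2}.\]

For a random item of $Y$, the second part of \eqref{l1} bounds the expected increase by $O(k^{-0.53})/|Y|$. Each such purchase costs $c_Y/|Y|$ on average, so $O(\tau|Y|)$ of them are made in expectation. Together they raise $\Ex\Phi$ by $O(k^{-1.01})$.

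When the plan names $A$, consider its items of cost at least $c_A/(2M)$. They have mass at least $c_A/2$. By the first part of \eqref{l1}, one of them satisfies $p_o(S')-z_o\ge c_o(D(S')-O(\tau/c_A))$. Let the adversary choose it. These purchases cost at most $b_0$ in total, so they too raise $\Phi$ by $O(k^{-1.01})$.

The expected number of purchases is $O(M^2)$, so the $N$ layers suffice except with probability $o(\kappa)$. At the end, $\Phi\ge(1/e-\eps^2)(1-\rho')$ by \eqref{fail}. Taking expectations gives $D(S)e^{-\rho}\ge e^{-1}(1-\Lambda(\rho)-o(\kappa))$.
\end{proof}

Write $[y]_v\in[0,v)$ for $y$ modulo $v$. We use one elementary fact twice.

\medskip\noindent\textbf{Fact.} \emph{If $\alpha\in\mathbb R/\mathbb Z$ is not $0$ or $1/2$, then there is $J$ such that $\alpha,2\alpha,\dots,J\alpha$ meet every arc of length $0.35$.} Indeed, the multiples of $\alpha$ are dense, or form a cyclic group of order at least $3$.

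\begin{lemma}[Lattice dichotomy]\label{lem:lattice}
Along a subsequence, one of the following holds.

\emph{(a)} The constant $0.4\kappa$ is valid.

\emph{(b)} There is $u$ with $\kappa/3<u\le(1+o(1))\kappa$ such that the items of cost at least $u$ have mass $1-o(1)$. There are also a set $Y_0$ with $|B\setminus Y_0|=O(k^{0.94})$, integers $m_o\ge0$, and $\iota\in\{1,2\}$ with the properties below. Call $o$ odd if $m_o$ is odd. For any $H\subseteq B$ with $|H|\le\log k$, put
\[Y=Y_0\setminus H,\qquad w=\frac{c_Y}{\sum_{o\in Y}m_o},\qquad\delta_o=c_o-m_ow,\qquad\xi=k^{-0.23}\Big(\sum_{o\in Y}\delta_o^2\Big)^{1/2}.\]
\begin{enumerate}
\item[(i)] We have $w=(1+o(1))u/2$, $\sum_Y\delta_o=0$, $\sum_Ym_o=\Theta(k)$, $\sum_Bm_o^2=O(k)$ and $|\delta_o|=O(\min(\kappa,c_o))$. Some item of $Y$ has $m_o=2$. For $H=\emptyset$, each $m_o$ is an integer nearest to $c_o/w$.
\item[(ii)] Adding an item $o$ to $H$ changes every $\delta_{o'}$ by $O(k^{-1/2}|\delta_o|)$.
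\item[(iii)] If $\iota=2$, then $Y_0$ has no odd item. If $\iota=1$, the number of odd items tends to infinity.
\item[(iv)] The function $\Lambda(\rho)=[\rho-\xi]_{\iota w}$ is valid.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y_1$ be the set of items costing at most $k^{0.06}\kappa$. Since $\sum c_o^2=\kappa$, its mass is at least $1-k^{-0.06}$. The plans in the first three cases use $Y=Y_1$.

\emph{Case 1: the items costing at most $\kappa/3$ have mass at least $k^{-0.4}$.} Take $b_0=2k^{0.06}\kappa$, and buy these items until less than $\kappa/3$ remains. This gives (a).

Otherwise let $\bar c$ be the least cost such that the items costing at most $\bar c$ have mass at least $k^{-0.01}$. The items costing at least $\bar c$ have mass $1-o(1)$, so $\bar c\le(1+o(1))\kappa$. Some interval of length $\varpi=k^{-0.01}\kappa$ in $[0,\bar c]$ contains item costs of mass at least $k^{-0.02}/2$. Let $u\le u'$ be the $1/3$ and $2/3$ quantiles of this mass. Within the interval, the items with cost at most $u$, in $[u,u']$, and at least $u'$ form three sets $F_-,F,F_+$. Each has mass at least $k^{-0.02}/6$. Since Case 1 fails, $u>\kappa/3$.

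\emph{Case 2: $u'-u>k^{-0.35}\kappa$.} Take $b_0=8k^{0.35}\kappa$, and let $\rho'$ be the allowance after the random purchases. There is an integer $J$ with $\alpha=(\rho'-\varpi)/J\in[u,u']$. Make $J$ purchases. Name $F_+$ if the purchases so far cost less than $\alpha$ on average, and $F_-$ otherwise. After $i$ purchases the spending is within $\varpi$ of $i\alpha$. So at most $2\varpi$ is left, which gives (a).

From now on the items of $F$ cost between $u$ and $u+k^{-0.35}\kappa$.

\emph{Case 3: the items of $Y_1$ whose costs are farther than $k^{-0.28}\kappa$ from $(u/2)\mathbb Z$ have mass at least $k^{-0.06}$.} Cut $\mathbb R/u\mathbb Z$ into $O(k^{0.01})$ arcs of length at most $\varpi$, with $0$ and $u/2$ among the endpoints. The costs of a subset $A$ of these items, of mass $\Omega(k^{-0.07})$, lie in one arc. After division by $u$, this arc converges to some $\alpha\in\mathbb R/\mathbb Z$.

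If $\alpha\notin\{0,1/2\}$, then by the Fact $O(1)$ purchases from $A$ bring the allowance modulo $u$ into $[0.005u,0.365u]$. Otherwise each pair of purchases from $A$ moves it in a fixed direction, by at least $2k^{-0.28}\kappa$ and at most $o(u)$. Then $O(k^{0.28})$ purchases achieve the same. Take $b_0$ to be a large constant times $k^{0.34}\kappa$, and finish with $O(k^{0.34})$ purchases from $F$. Their total excess over $u$ each is $o(\kappa)$, so at most $0.37u$ is left. This gives (a).

\emph{Case 4: none of the above.} Let $Y_0$ consist of the items of $Y_1$ whose costs are within $k^{-0.28}\kappa$ of a point $m_ou/2$. If its odd items have mass at least $k^{-0.06}$, put $\iota=1$. Otherwise remove them from $Y_0$ and put $\iota=2$. This gives (iii).

The set $B\setminus Y_0$ has mass $O(k^{-0.06})$, so it has $O(k^{0.94})$ items costing more than $\kappa/3$. Its other items cost more than $k^{-0.28}\kappa$ and have mass less than $k^{-0.4}$, so there are at most $k^{0.88}$ of them.

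In $Y_0$, there are $O(k)$ items with $m_o\ge1$. Those with $m_o=0$ cost at most $k^{-0.28}\kappa$ and have mass less than $k^{-0.4}$. Hence $\sum_Ym_o=\Theta(k)$ and $w=u/2+O(k^{-0.28}\kappa)$. For $o\notin Y_0$ let $m_o$ be an integer nearest to $c_o/w$, with $w$ computed for $H=\emptyset$. On $Y_0$ this already holds, because $m_o=O(k^{0.06})$ there. Since $m_o=O(c_o/\kappa)$, we get $\sum m_o^2=O(k)$ and $m_o=O(\sqrt k)$. Removing $o$ from $Y$ changes $w$ by $O(\kappa|\delta_o|)$. This gives (ii), and then (i). The same estimates give $\sigma_Y^2:=\sum_Y\delta_o^2=O(k^{0.44}\kappa^2)$, so $\xi=o(\kappa)$.

For (iv), use the set $Y$ and $b_0=4k^{0.06}\kappa$. The sum of $\delta_o$ over the random purchases is a martingale with variance $O(\tau\sigma_Y^2)$. So with probability $1-o(1)$ its absolute value is at most $\xi/2$. If it is larger, buy from $F\setminus H$ until less than $2\kappa$ remains.

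Otherwise we name only items of $Y$ with $|\delta_o|\le k^{-0.4}\sigma_Y$. This excludes at most $k^{0.8}$ items, of mass $O(k^{-0.14})$. We bring the sum of $m_o$ over all purchases to exactly $\iota\lfloor(\rho-\xi)/(\iota w)\rfloor$. This takes one odd item if the parity is wrong, which can happen only for $\iota=1$, and then $O(k^{0.06})$ items of $F$, each with $m_o=2$. These purchases add at most $\xi/2$ in absolute value to the sum of $\delta_o$. So they are affordable, and they leave at most $[\rho-\xi]_{\iota w}+2\xi$. Lemma~\ref{lem:plan} completes the proof.
\end{proof}

\subsection{Steering the unused capacity}\label{sec:steer}
All remaining experiments have $r=2$ and $t=1-\tau$, with no static slot and no dropped items. The set $H$ of held items has size at most $\min(\log k,\sqrt P/2)$. Frozen mode, when used, will satisfy
\begin{equation}\label{adm}
\hat k=\lceil k\rceil,\quad\bar m=O(\sqrt k),\quad\hat\pi=\Theta(\kappa),\quad\bar\jmath\varsigma=o(\kappa),\quad M\varsigma=o(\kappa),\quad1/\eta\le\log k,
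\end{equation}
and the price of each free item $o$ will lie in $[c_o,c_o+\varsigma]$.

The next lemma expresses the gain from discreteness: the algorithm can fail only if the expected loss is at least half the variance of the charge.

\begin{lemma}\label{lem:balance}
Let $\Lambda$ be valid, and let $\theta\in[0,1/4]$ be a constant. If the experiment is always in free mode before time $t-\theta$, then
\[\Ex\,\Lambda(1-X)\ge\frac{1-\theta}2\sum_{o\notin H}c_o^2-o(\kappa).\]
This remains true if the charges $c_o$ for free items are lowered by $o(\kappa)$ in total, provided that $c(R)\le X$ still holds.
\end{lemma}
\begin{proof}
Let $\Psi=t^*-X$. Up to an error that is always $o(\kappa)$, this is the final value of a martingale started at $0$. Its increments come from the steps and then from the rounding. The steps before time $t-\theta$ alone give
\[\Ex\Psi^2\ge(1-\theta)\sum_{o\notin H}c_o^2-o(\kappa).\]

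We next bound the tails of $\Psi$. By \eqref{adm}, all prices are $O(\sqrt\kappa)$, and prices in one bin differ by a factor $O(k^{0.01})$. By \eqref{frozen}, the steps have increments $O(\sqrt\kappa)$ and total conditional variance $O(k^{0.02}\kappa)$. There are $O(\log^2k)$ bins with $m\ge1$, and the prices of the bins with $m=0$ sum to $O(\kappa\log k)$. So the rounding changes $\Psi$ by $O(\sqrt\kappa\log^2k)=o(\tau)$.

Freedman's inequality \cite{Fre75} states that a martingale with increments at most $a$ and total conditional variance at most $v$ deviates by $z$ with probability at most $2\exp(-z^2/(2v+2az/3))$. Thus $\Pr[|\Psi|\ge z]\le2\exp(-\Omega(k^{0.02}z/\tau))$ for $z\ge\tau/2$. The event $|\Psi|>\tau/2$ therefore contributes $o(\kappa)$ to the expectations of $1$, $|\Psi|$ and $\Psi^2$.

When $|\Psi|\le\tau/2$, apply validity to $R$ with $\rho=1-X$ if $\mathcal G$ holds, and apply \eqref{crude} if it does not. Since $\tau^3=o(\kappa)$, Lemma~\ref{lem:exp} gives
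\begin{align*}
1+o(\kappa)\ge\Ex[e^{t^*}D(R)]&\ge\Ex\big[e^\Psi(1-\Lambda(1-X))\mathbf1_{|\Psi|\le\tau/2}\big]-o(\kappa)\\
&\ge1+\tfrac12\Ex\Psi^2-\Ex\Lambda(1-X)-o(\kappa).\qedhere
\end{align*}
\end{proof}

Alternative (a) of Lemma~\ref{lem:lattice} contradicts Lemma~\ref{lem:balance} with $H=\emptyset$ and $\theta=0$. So (b) holds, and we use its notation and its function $\Lambda$. Since $c_H=o(1)$, we have $\sum_{o\notin H}c_o^2\ge(1-o(1))u$. Every experiment as in Lemma~\ref{lem:balance} therefore satisfies
\begin{equation}\label{target}
\Ex\,\Lambda(1-X)\ge(1-\theta)u/2-o(\kappa).
\end{equation}
We finish the proof by constructing an experiment that violates \eqref{target}.

Events of probability $o(1)$ do not affect \eqref{target}. So we may assume that $\mathcal G$ holds, that all fixed items have $N_o=1$, and that for gambled items $N_o$ is binomial with parameters $(2,1/2)$. During the rounding, the \emph{current value} of a quantity means its value if all unprocessed items get $N_o=1$. Held items are fixed unless we say otherwise.

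\subsubsection*{Many items far from the lattice}
Suppose that for some constant $\beta>0$, the number of items with $|\delta_o|\ge\beta\kappa$ (computed for $H=\emptyset$) is unbounded. Then we can hold $L\to\infty$ items, with $L$ growing slowly, for which $c_o/(2w)$ modulo $1$ converges uniformly to some $\alpha\notin\{0,1/2\}$. By (ii), the change of $w$ caused by holding them does not affect this limit.

Stay in free mode. Gamble on these items until the current value of $[1-X-\xi]_{2w}$ is at most $0.37\cdot2w$. Each gamble moves it by $0$ or $\pm(\alpha+o(1))2w$. By the Fact, every $J$ consecutive gambles succeed with probability at least $4^{-J}$. So $\Ex\Lambda(1-X)\le0.37u+o(\kappa)$, which violates \eqref{target} with $\theta=0$.

From now on, for every constant $\beta>0$, only boundedly many items have $|\delta_o|\ge\beta\kappa$.

\subsubsection*{Choosing the held items}
If the number of odd items is bounded, put them all in $H$ and let $\pi=2w$. Otherwise we may assume that this number tends to infinity; start with $H=\emptyset$ and let $\pi=w$. Here $w$ always refers to the final $H$.

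Let $L\to\infty$ slowly. Repeat $2L$ times: add to $H$ an item outside $H$ with the largest $|\delta_o|$, and recompute $w$ and all $\delta_o$. Call the last $L$ of these items \emph{reserves}. Let $\Delta$ be the largest final $|\delta_o|$ outside $H$.

By (ii), the successive maxima are non-increasing up to a factor $1+o(1)$. Each selected item keeps its $|\delta_o|$ up to the same factor. Every $\delta_o$ stays within $o(\kappa)$ of its value for $H=\emptyset$. Consequently
\begin{equation}\label{reserves}
\Delta/2\le|\delta_o|=o(\kappa)\qquad\text{for every reserve }o.
\end{equation}
If $\pi=w$ and $\iota=2$, we hold one more odd item $o^*$. It is not in $Y_0$, so it does not change $w$.

If $\pi=2w$, halve the even integers $m_o$. In both cases $c_o=m_o\pi+\delta_o$ for all free items and reserves. Put $\sigma^2=\sum_{o\notin H}\delta_o^2=O(\kappa)$.

Let $W$ be the sum of $\delta_o$ over the free-mode arrivals, plus the sum of $(\text{price}-m\pi)$ over the emptied and included bins, minus $t\sum_{o\notin H}\delta_o$. Define
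\[y=y_0-W+\sum_{o\text{ reserve}}(1-N_o)\delta_o,\qquad y_0=\tau\sum_{o\notin H}\delta_o-\xi-\Delta.\]
Since $c_B=1$, we have $y\equiv1-X-\xi-\Delta\pmod\pi$ when $N_{o^*}=1$ or $o^*$ is absent. Recall that $\sum_Y\delta_o=0$ and that $O(k^{0.94})$ free items lie outside $Y$. So the Cauchy--Schwarz inequality gives $y_0=o(\sigma)-\Delta$.

It suffices to find an experiment and constants $\beta>\theta\ge0$ such that
\begin{equation}\label{goal}
\Ex[y]_\pi\le(1/2-\beta)\pi+o(\kappa),
\end{equation}
with no freezing before time $t-\theta$. Indeed, if $\pi=\iota w$, then $\Lambda(1-X)\le[y]_\pi+\Delta$. Otherwise $\pi=w$ and $\iota=2$. We then process $o^*$ last, and gamble on it if the current value of $[1-X-\xi-\Delta]_{2w}$ is at least $w$. With probability $1/2$ the gamble shifts this value by $w$, up to an error of at most $\Delta$. So $\Ex\Lambda(1-X)\le\Ex[y]_\pi+w/2+o(\kappa)$. In both cases \eqref{goal} yields
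\[\Ex\Lambda(1-X)\le w-\beta\pi+o(\kappa)\le(1-\beta)u/2+o(\kappa),\]
which violates \eqref{target}.

\subsubsection*{A few items dominate: $\sigma=O(\Delta)$}
Stay in free mode. If $\Delta=0$, then $y=0$ and we are done. Otherwise, by Chebyshev's inequality, there is a constant $C_0$ with $|y_0-W|\le C_0\Delta$ with probability at least $0.99$.

Sort the reserves by increasing $|\delta_o|$, and form ten consecutive groups of constant sizes $g_1,\dots,g_{10}$. Process the groups in order. Gamble on a whole group if the current value of $y$ is negative, and fix it otherwise.

Let $a_i$ be the least $|\delta_o|$ in group $i$. By \eqref{reserves}, before this group we have $|y|\le(2C_0+g_1+\dots+g_{i-1})a_i$. Gambling adds a sum of $2g_i$ terms with independent random signs, each of magnitude at least $a_i/2$. By the Littlewood--Offord theorem of Erd\H os \cite{Erd45}, such a sum lies in a given interval of length $za_i$ with probability $O((1+z)/\sqrt{g_i})$. Choose $g_i$ large in terms of $C_0$ and the earlier sizes. By symmetry, the gamble then makes $y$ non-negative with probability at least $1/3$.

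So with probability at least $0.99-(2/3)^{10}>0.9$ we end with $0\le y=o(\kappa)$. This proves \eqref{goal} with $\beta=0.4$ and $\theta=0$.

\subsubsection*{No item dominates: $\sigma/\Delta\to\infty$}
Fix all reserves, so that $y=y_0-W$ and $y_0=o(\sigma)$. Let $s=\min(\sigma,\pi)$. Then $\Delta=o(s)$. We may assume that $\sigma/\pi$ has a limit in $[0,\infty]$.

\emph{Step 1: free mode breaks even.} In free mode, $W$ is a sum of independent centered increments of size $O(\Delta)$, with variance $(1+o(1))\sigma^2$ per unit time. By Lindeberg's theorem, its increment over any time interval with variance $\Omega(s^2)$ is asymptotically normal. We claim that the experiment that never freezes has
\begin{equation}\label{even}
\Ex[y]_\pi=\pi/2+o(\kappa).
\end{equation}
If $\sigma/\pi\to0$, then $[y]_\pi/\pi$ is asymptotically $0$ or $1$, each with probability $1/2$. If the limit is positive and finite, \eqref{even} follows from the symmetry of the normal law. If it is infinite, then $[y]_\pi/\pi$ is asymptotically uniform, because $W$ contains an independent, asymptotically normal summand whose variance is an arbitrarily large multiple of $\pi^2$.

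\emph{Step 2: the algorithm tries a fine enough grid.} We show that either \eqref{goal} holds, or the algorithm tries parameters with
\begin{equation}\label{grid}
\varsigma\le s/M^3,\qquad|\hat\pi-\pi|\le\varsigma,\qquad\Delta/\varsigma\le M^5.
\end{equation}
If $\sigma=\Omega(\pi)$, then $s=\Omega(\eps)$ and $(\pi_0,\gamma)=(0,1)$ works. So let $\sigma=o(\pi)$.

For a free item $o$, let $\hat c_o$ be the largest member of $\mathcal L$ that is at most $c_o$, and let $b_o=c_o-\hat c_o$. In free mode the offer for $o$ always costs at most $\hat c_o$.

Suppose that $\sum b_o\ge\alpha\sigma$ for a constant $\alpha>0$. Choose $0\le b'_o\le b_o$ with $\sum b_o'=\alpha\sigma$. Never freeze, and charge only $c_o-b'_o$ for each arrival of $o$, as Lemma~\ref{lem:balance} allows. This raises $y$ by the sum of $b'_o$ over the arrivals. There are two possibilities.
\begin{itemize}
\item If $\max b_o'=o(\sigma)$, this sum is $(\alpha+o(1))\sigma$ with probability $1-o(1)$, by Chebyshev's inequality.
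\item Otherwise some item has $b'_o=\Omega(\sigma)$. It arrives with probability $1-1/e-o(1)$. Since $\delta_o=o(\sigma)$, the variable $W/\sigma$ is still asymptotically standard normal given that it arrives.
\end{itemize}
In both cases $\Pr[y\ge0]\ge1/2+\beta$ for a constant $\beta>0$. Also $y=o(\pi)$ in probability. So \eqref{goal} holds with $\theta=0$.

There remains the case $\sum b_o=o(\sigma)$. By (i) there is $o_0\in Y$ with $m_{o_0}\in\{1,2\}$. Put
\[\pi_0=\hat c_{o_0}/m_{o_0},\qquad\gamma=\max_{o\notin H}|\hat c_o-m_o\pi_0|.\]
Then $|\pi_0-\pi|\le2\sigma$ and $\gamma=O(\sqrt k)\sigma\le M\sigma$. Summing over $Y$, where $\sum\delta_o=0$, gives $|\pi-\pi_0|\sum_Ym_o\le M\gamma+o(\sigma)$. Now write $\delta_o=b_o+(\hat c_o-m_o\pi_0)+m_o(\pi_0-\pi)$ and take Euclidean norms over the free items. By (i),
\[\sigma\le o(\sigma)+\sqrt M\gamma+O(k^{-1/2})(M\gamma+o(\sigma)).\]
Hence $\gamma\ge\sigma/M$. So $\varsigma=\gamma/M^4$ lies in $[\sigma/M^5,\sigma/M^3]$, and one of the values $\hat\pi$ tried by the algorithm satisfies \eqref{grid}.

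\emph{Step 3: frozen mode is quiet.} Assume \eqref{grid}. Give each free item the type $(m_o,j_o)$, where $j_o=\lceil(c_o-m_o\hat\pi)/\varsigma\rceil$. Put $\bar m=\max m_o$, $\bar\jmath=\max|j_o|$ and $\hat k=\lceil k\rceil$. Since $|j_o\varsigma-\delta_o|\le(m_o+1)\varsigma$, we have $\bar\jmath\le M^6$ and $\bar\jmath\varsigma=o(s)$. Let $1/\eta\to\infty$ slowly. Then \eqref{adm} holds.

Fix a small constant $\theta>0$, and put
\[a=\sqrt\theta\,s,\qquad\mu=a^2/\sigma^2\le\theta.\]
As $\sigma^2=O(\kappa)$, we have $\mu=\Omega(\kappa)$, which is much larger than $1/N$.

Suppose that we freeze during $[t-\mu,t]$, starting from any state. Apply \eqref{frozen} to $\varphi=\text{price}-m\pi$. The contribution of this period to $W$ has mean $O(M\varsigma)=o(a)$. The range of $\varphi$ over the bin of $o$ is at most
\[\eta|j_o|\varsigma+2\bar\jmath\varsigma\mathbf1_{m_o\ge1}/k+2\bar m\varsigma.\]
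Only $O(k)$ items have $m_o\ge1$. So the steps contribute variance $\mu\cdot o(\sigma^2)=o(a^2)$.

Within each of the $O(1)$ classes of $m$, the values of $|j|$ in successive bins decrease geometrically, with ratio $1+\eta$. So including the bins at the end contributes variance $O((\bar\jmath\varsigma)^2/\eta)+o(a^2)$. This is $o(a^2)$, because $1/\eta$ grows slowly. Thus the frozen period changes $W$ by $o(a)$ with probability $1-o(1)$.

\emph{Step 4: freezing at the right moment.} Let $y'$ be the value of $y_0-W$ at time $t-\mu$. Freeze at that time exactly when $[y']_\pi\in[a,2a]$. By the limit laws in Step 1, this event has probability at least $C_1\sqrt\theta$, for an absolute constant $C_1>0$. Outside this event the experiment agrees with the one that never freezes.

On this event, freezing gives $[y]_\pi\le3a$ with probability $1-o(1)$, by Step 3. Without freezing, $(y-y')/a$ is asymptotically standard normal. It lies in $[-4,-3]$ with probability at least an absolute constant $C_2>0$, and then $[y]_\pi\ge\pi-3a$. Comparing with \eqref{even} and using $a\le\sqrt\theta\pi$, we get for small $\theta$
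\[\Ex[y]_\pi\le\frac\pi2-C_1\sqrt\theta\,\big(C_2(\pi-3a)-3a\big)+o(\kappa)\le\Big(\frac12-\frac{C_1C_2}2\sqrt\theta\Big)\pi+o(\kappa).\]
For small $\theta$ we have $\beta=C_1C_2\sqrt\theta/2>\theta$, so \eqref{goal} holds.

Every case leads to a contradiction, and Proposition~\ref{prop} is proved.\qed

\subsection{Streaming algorithm}
\begin{proof}[Proof of Theorem~\ref{thm:stream}]
For the initial estimate of $f(\opt)$ we use \textsc{Sieve+Max} \cite{AYZ19}. It gives a constant-factor approximation with $O(1)$ passes, $O(\tK)$ space and $O(n\log2\tK)$ queries.

After that, \alg{} reads the ground set only to compute offers, which it does $M^{O(P^2)}$ times. Appendix~\ref{app} shows that one such computation takes one pass. It stores $M^{O(1)}\log2K$ feasible sets and makes $nM^{O(1)}\log2K$ evaluations. Everything else that the algorithm stores is built from $M^{O(P^2)}$ offers, each with at most $\tK$ elements. The approximation guarantee is unchanged.
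\end{proof}

\appendix
\section{Greedy and thresholding inequalities}\label{app}
\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
The bound $d(s)\le D(S(s))$ is immediate. When the offer covering position $s$ was chosen, the offers for all items with $c_o\le s$ fitted. So $d'(s)\ge\varrho(s)$. If greedy has already stopped at position $s$, then $\varrho(s)=0$.

Shares are non-increasing, so $\varrho$ is non-decreasing in $s$, and $q_o(S(s))\le c_o\varrho(\max(s,c_o))$. If $\varrho(c_{\max})>2$, then
\[d(0)\le d(b')-2(b'-c_{\max})\le d(b')-b'\le e^{-b'}d(b').\]
Otherwise, summing over the items gives
\[d(s)\le\zeta+\sum_oq_o(S(s))\le\zeta+d'(s)+2\sum_{o:\,c_o>s}c_o.\]
Hence $(e^{-s}d(s))'\ge-\zeta-2\sum_{c_o>s}c_o$. Integrating over $[0,b']$ proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:offers}]
Write $h=h_x$. For each \emph{level} $v\in\{Q^{-3},2Q^{-3},\dots,1\}$, the list contains a cheapest singleton of gain at least $v$, if there is one. A non-virtual item has $h(\{o\})\ge p_o(x)$, so it is served with $z_o=Q^{-3}$. There are at most $Q^2$ such items.

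For each level, the list also contains the cheapest feasible set of gain at least $v$ found by the procedures below. Let $p=p_T(x)\le h(T)$. If $p/Q\le4Q^{-2}$, the empty set serves the virtual items with $z_o=4Q^{-2}$. Otherwise let $v$ be the largest level with $v\le p/Q-3Q^{-2}$. It suffices to find a set of gain at least $v$ and cost at most $c_T/Q$. Then $z_o=4Q^{-2}$ again works, and $\sum z_o\le5/Q$.

\emph{A threshold pass.} Given $\lambda$, start from $A=\emptyset$ and scan $E$. Add $e$ whenever
\[\min\{h(A\cup\{e\})-h(A),\,Q^{-2}\}\ge\lambda c(e),\]
and stop once $h(A)\ge v$. Suppose that
\begin{equation}\label{lambda}
(1-1/Q)(p-v)\le\lambda c_T\le p-v.
\end{equation}
The share of $o\in T$ is at most both terms of the minimum, and it is zero once $o\in A$. If the pass ended with $h(A)<v$, we would get $p-v<\Ex p_T(R\cup A)\le\lambda c_T$, which contradicts \eqref{lambda}. So $h(A)\ge v$, and
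\[c(A)\le\frac{v+Q^{-2}}\lambda\le\frac{(v+Q^{-2})\,c_T}{(1-1/Q)(p-v)}\le\frac{c_T}Q.\]
Here $2/Q\le p-v\le1$. So if $c_T$ is known to lie in an interval $[\alpha,\Gamma\alpha]$, then one of $O(Q\log(Q\Gamma))$ geometrically spaced thresholds satisfies \eqref{lambda}.

In a stream we use $c_T\in[1/K,1]$. We run all levels and thresholds in the same pass, and abandon any set that becomes infeasible.

\emph{Locating $c_T$ with $O(n+Q)$ evaluations.} Offline, we either reduce $\Gamma$ to at most $Q^4$ or find the required set along the way.

By binary search, find the least cost $c^*$ such that the elements costing at most $c^*$ have joint gain at least $v$. Since $h(T)\ge v$, we have $c^*\le c_T$. If $nc^*\le c_T/Q$, these elements form the required set. Otherwise $c_T\in[c^*,nQc^*]$, which is our first interval.

Given an interval $[\alpha,\Gamma\alpha]$ with $\Gamma>Q^4$, put $L=\lceil\log^2\Gamma\rceil$. Divide the elements with cost in $[c^*,nQc^*]$ into dyadic cost classes, and cut each class into groups of at most $L$ elements. This gives $n/L+O(\log(nQ))$ groups. For each $b=\alpha2^i\le2\Gamma\alpha$, scan the groups that contain an element of cost at most $b$. Add a group if its marginal gain per unit cost is at least $v/(2Lb)$, and stop when the total gain reaches $v$.

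A scan that reaches $v$ has cost at most $4Lb$. Every scan with $b\ge c_T$ reaches $v$. Indeed, the groups that meet $T$ cost at most $2Lc_T$ in total, and the elements cheaper than $c^*$ have joint gain less than $v$. So failure would give $h(T)<3v\le p$.

Let $b$ be the least successful value. Then $c_T\ge b/2$. Either $4Lb\le c_T/Q$ and we have the required set, or $c_T\in[b/2,4LQb]$. The new ratio $8LQ$ is at most $\sqrt\Gamma$, since $Q\ge10^8$. This round uses $O(n/\log\Gamma+\log^2(nQ))$ evaluations, and $\log\Gamma$ at least halves in each round. So all rounds together use $O(n+Q)$ evaluations.
\end{proof}

\end{document}
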